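\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\rank}{\operatorname{rank}}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}

\begin{document}

\title{Coarse nodal counts on nilmanifolds via Morse approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the anisotropic Sobolev estimate on barcodes, and of the coarse Courant and B\'ezout theorems, established by Silvestre-Rosell\'o and Stojisavljevi\'c on compact quotients of stratified groups. We average local polynomial approximations into a single Morse function and count its critical points. The argument needs neither subadditivity nor duality of barcodes, and it applies in every homological degree. With balls of variable radii, it also gives the conjectured exponents on these nilmanifolds.
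\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about counting the oscillations of a function on a nilmanifold which exceed a given size. Such counts are conveniently expressed through persistence barcodes, and they lead to Courant-type bounds for sub-Laplacians. Our aim is to obtain the main results of \cite{SRS26} directly from Taylor's formula, B\'ezout's inequality and classical Morse theory.

\subsection{Earlier work}
Courant's bound on the number of nodal domains does not survive the passage to linear combinations of eigenfunctions, which may even have infinitely many of them \cite{BLS20}. A bound reappears if one discards the domains on which the function stays below a threshold $\delta$. This was shown for surfaces in \cite{PolSod07}, recast in terms of barcodes in \cite{PPS19}, and proven on all closed Riemannian manifolds in \cite{BPPPSS22}, by a development of Yomdin's method of polynomial approximation \cite{Yomdin85}. Silvestre-Rosell\'o and Stojisavljevi\'c \cite{SRS26} carried the method over to nilmanifolds. Theorems \ref{Thm_Courant}, \ref{Thm_Bezout} and \ref{Thm_Sobolev} below are their Theorems 1.1, 1.3 and 1.5, except that they treat only the degrees $d\in\{0,n-1\}$.

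\subsection{Coarse Courant's and B\'ezout's theorems}
Let $\G$ be a stratified group of dimension $n$, with Lie algebra $V_1\oplus\ldots\oplus V_s$ and homogeneous dimension $Q=\sum_j j\dim V_j$. Fix a lattice $\Gamma<\G$, a Haar measure $\mu$ and a basis $X_1,\ldots,X_m$ of $V_1$. The measure and the left-invariant fields $X_i$ descend to $N=\Gamma\backslash\G$, where we call the measure $\nu$. The sub-Laplacian of the metric in which the $X_i$ are orthonormal is $\mathcal L=-\sum_i X_i^2$. We write $\mathcal F_\lambda$ for the span of its eigenfunctions with eigenvalues at most $\lambda$.

Let $\check H_d$ be \v Cech homology over a field, in any degree $0\le d\le n$, and let $b_d(N)=\dim\check H_d(N)$. The coarse counts of a continuous map $F:N\to\R^l$ are
\begin{align*}
m_{d,\delta}(F)&=\rank\big(\check H_d(\{|F|>\delta\})\to\check H_d(\{F\neq0\})\big),\\
z_{d,\delta}(F)&=\rank\big(\check H_d(\{F=0\})\to\check H_d(\{|F|\le\delta\})\big).
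\end{align*}
Throughout, $C$ stands for positive constants which depend only on $\G,\Gamma,\mu$, the fields $X_i$ and the parameters $k,p,l$.

\begin{thrm}\label{Thm_Courant}
Fix an integer $k>\frac Q2$ and put $\varepsilon_k=\frac{Q}{2k-Q}$. If the components of $F:N\to\R^l$ lie in $\mathcal F_\lambda$ and $\|F\|_{L^2}=1$, then for all $d$ and all $\delta>0$
$$m_{d,\delta}(F)\le C\delta^{-2\varepsilon_k}(\lambda+1)^{\frac Q2(1+\varepsilon_k)}.$$
\end{thrm}

\begin{thrm}\label{Thm_Bezout}
Under the same assumptions,
$$z_{d,\delta}(F)\le C\delta^{-2\varepsilon_k}(\lambda+1)^{\frac Q2(1+\varepsilon_k)}+b_d(N).$$
\end{thrm}

\subsection{Anisotropic Sobolev estimates on barcodes}
For a smooth $\R^l$-valued map $F$ set
$$|X^jF|=\sum_{1\le i_1,\ldots,i_j\le m}|X_{i_1}\cdots X_{i_j}F|,\qquad \|F\|_{W^{k,p}_X}=\sum_{j=0}^k\|X^jF\|_{L^p(N)},$$
where $\|X^jF\|_{L^p}$ is the norm of the function $|X^jF|$. This Sobolev norm agrees with that of \cite{SRS26} up to a factor $C$. Let $\cN_{d,\delta}(f)$ count the bars longer than $\delta$ in the degree-$d$ barcode of a function $f$. The main theorem, from which the previous two follow, is this.

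\begin{thrm}\label{Thm_Sobolev}
Let $1\le p<\infty$ and let $k$ be an integer with $kp>Q$. For all $F\in C^\infty(N;\R^l)$, all $d$ and all $\delta>0$
$$\cN_{d,\delta}(\pm|F|)\le C\left(\frac{\|F\|_{W^{k,p}_X}}{\delta}\right)^{\frac{Qp}{kp-Q}}+b_d(N).$$
\end{thrm}

\subsection{The method}
As in \cite{SRS26}, we cover $N$ by about $r^{-Q}$ balls of radius $r$ and approximate $F$ by a polynomial on each of them. In \cite{SRS26} the approximation is supplied by the theorem of Lu and Wheeden \cite{LW00}. The barcodes of the restrictions to the balls are then estimated by the stability theorem and a bound for polynomials on boxes. They are assembled by a subadditivity theorem in degree $0$, and transferred to degree $n-1$ by duality. The last three tools come from \cite{BPPPSS22}. We make two changes.

\textbf{Gluing functions instead of barcodes:} We average the local polynomials with piecewise polynomial weights. The result lies in a finite-dimensional space of functions on $N$. Almost every member of this space is Morse, and B\'ezout's inequality leaves it only $Cr^{-Q}$ critical points. These outnumber the long bars of $\pm|F|$ in all degrees at once. No barcode on a proper subset of $N$ is ever considered.

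\textbf{Enlarging the ball:} It is harmless to measure the derivatives of $F$ on a ball larger than the one on which $F$ is approximated. In this form the approximation theorem follows from Taylor's formula in one variable. The same computation gives the Sobolev embedding, and no Carnot--Carath\'eodory geometry is needed.

Apart from the definition of a barcode and basic facts on stratified groups, the proof of Theorem \ref{Thm_Sobolev} quotes only the Morse complex, Sard's theorem and B\'ezout's inequality. Theorems \ref{Thm_Courant} and \ref{Thm_Bezout} use in addition H\"ormander's hypoellipticity theorem.

The individual techniques are classical. Gluing polynomials by a partition of unity goes back to Whitney \cite{Whitney34}, and counting critical points by B\'ezout's inequality is the method of \cite{Milnor64}. Global polynomial approximation is used to bound Betti numbers in \cite{LS20,BLT25}. The link between long bars and approximation by functions with few critical points is discussed in \cite{PRSZ20}. Further sources are named where they are used.

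\subsection{The conjectured exponents}
The gluing argument does not require the balls to have equal radii. This gives the following supplement, whose proof in Section \ref{Section_Variable} is not needed for the results above.

\begin{thrm}\label{Thm_Conjectured}
In Theorem \ref{Thm_Sobolev} the exponent $\frac{Qp}{kp-Q}$ can be replaced by $\frac Qk$. In Theorems \ref{Thm_Courant} and \ref{Thm_Bezout} the term $\delta^{-2\varepsilon_k}(\lambda+1)^{\frac Q2(1+\varepsilon_k)}$ can be replaced by $\delta^{-\frac Qk}(\lambda+1)^{\frac Q2}$.
\end{thrm}

This confirms Conjectures 1.11 and 1.13 of \cite{SRS26} for nilmanifolds with their invariant structures. We do not address general equiregular manifolds.

\section{Topological persistence}

For a continuous $f:N\to\R$, the spaces $\check H_d(\{f\le t\})$, with the maps induced by inclusions, decompose as a product of interval modules. The intervals have the form $[\beta,\gamma)$ with $\gamma\le+\infty$, and they are by definition the bars of $f$ in degree $d$, see \cite[Section 2]{BPPPSS22}. Thus a bar has a generator in $\check H_d(\{f\le\beta\})$ whose image at level $t\ge\beta$ is non-zero exactly when $t<\gamma$. There are $b_d(N)$ infinite bars, and finite bars have length at most $\max f-\min f$.

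A smooth Morse function $h:N\to\R$ has a Morse complex, whose basis in degree $d$ consists of the critical points of index $d$. For a regular value $t$, the critical points in $\{h\le t\}$ span a subcomplex which computes $\check H_*(\{h\le t\})$, compatibly with inclusions, see for instance \cite{PRSZ20}. The next lemma is a known consequence of the stability theorem \cite{CEH07}, but it is just as quick to prove it directly.

\begin{lem}\label{Lemma_Bars}
If $f$ is continuous, $h$ is a smooth Morse function and $\max|f-h|<\frac\delta2$, then $\cN_{d,\delta}(f)$ is at most the number of critical points of $h$ of index $d$.
\end{lem}

\begin{proof}
Take finitely many bars $[\beta_j,\gamma_j)$ longer than $\delta$, ordered so that $\beta_1\le\beta_2\le\ldots$, and let $v_j$ be their generators. Choose $\eta$ between $\max|f-h|$ and $\frac\delta2$ such that all $\beta_j+\eta$ are regular values of $h$. Then
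$$\{f\le\beta_j\}\subset\{h\le\beta_j+\eta\}\subset\{f\le\beta_j+\delta\}.$$
Represent the image of $v_j$ in the homology of the middle set by a Morse cycle $\zeta_j$. If $\zeta_j$ were a linear combination of $\zeta_1,\ldots,\zeta_{j-1}$, the same relation would hold among the images of $v_1,\ldots,v_j$ in $\check H_d(\{f\le\beta_j+\delta\})$. This is impossible, as these images lie in different factors and that of $v_j$ is non-zero. So the $\zeta_j$ are linearly independent Morse chains of degree $d$.
\end{proof}

\section{Stratified groups and nilmanifolds}\label{Section_Stratified}

We identify $\G$ with $\R^n$ by exponential coordinates adapted to the stratification, see \cite[Chapter 1]{FS82}. Then $z^{-1}=-z$, the product is polynomial, and $\mu$ is a bi-invariant multiple of the Lebesgue measure, which we write as $dz$. The dilation $D_t$ multiplies $V_j$ by $t^j$ and is an automorphism for $t>0$. Let $B$ be the open Euclidean unit ball and $B_r=D_rB$. The sets $B_r$ increase with $r$ and exhaust $\G$, and there is $K\ge2$ such that for all $r>0$
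$$B_r^{-1}=B_r,\qquad \mu(B_r)=r^Q\mu(B),\qquad B_rB_r\subset B_{Kr}.$$
The inclusion holds for $r=1$ because $BB$ is bounded, and in general by dilation.

A coordinate on $V_j$ is given degree $j$, and $\cP_k$ denotes the polynomials of degree at most $k$ in this sense. We use the same symbol for $\R^l$-valued polynomials. A coordinate of $gz$ corresponding to $V_j$ is homogeneous of degree $j$ in $(g,z)$. Hence $\cP_k$ is invariant under left translations, as well as under dilations.

The group acts on $N$ from the right, preserving $\nu$. Let $A\ge K^2$ be the constant of Proposition \ref{Prop_Morrey} below, which concerns $\G$ alone. Since $\Gamma$ is discrete and $N$ is compact, there is $r_0>0$ such that $z\mapsto az$ is injective on $B_{Ar_0}$ for every $a\in N$. A \emph{ball} in $N$ is a set $U=aB_r$ with $r\le r_0$. It has measure $\mu(B_r)$ and carries the coordinates $z$, so we may speak of polynomials on $U$.

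If two balls $aB_r$ and $a'B_{r'}$ meet, then $a'=ag$ with $g\in B_{Kr_0}$. As $gB_{r'}\subset B_{Ar_0}$, their coordinates are related by $z=gz'$ on the whole intersection. Therefore \emph{a polynomial on one ball agrees, on the intersection, with a polynomial of the same degree on the other}.

\section{Polynomials on stratified groups}

From now on $\alpha=k-\frac Qp>0$.

\subsection{Morrey--Sobolev inequality}
We begin with approximation in the mean. The proof combines Varopoulos' argument for the first order Poincar\'e inequality \cite{Var87} with averaged Taylor polynomials \cite{DS80}. The horizontal factorization is that of \cite[Lemma 1.40]{FS82}.

\begin{lem}\label{Lemma_Poincare}
There is $R\ge K$ such that every $F\in C^\infty(\G;\R^l)$ admits $P\in\cP_{k-1}$ with $\|F-P\|_{L^1(B)}\le C\|X^kF\|_{L^1(B_R)}$.
\end{lem}

\begin{proof}
Let $E_L$ be the compact set of products of $L$ elements $\exp(\tau X_i)$ with $|\tau|\le1$. The $X_i$ generate the Lie algebra, so $\bigcup_LE_L=\G$. By Baire's theorem some $E_L$ has an interior point. Finitely many translates of it cover $B_K$, and so $B_K\subset E_L$ for large $L$.

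Let $T^k_xF\in\cP_{k-1}$ consist of the terms of degree less than $k$ in the Taylor series of $z\mapsto F(xz)$ at $0$. Equivalently, $T^k_xF(D_tz)$ is the Taylor polynomial of order $k-1$ of $t\mapsto F(xD_tz)$ at $t=0$. We claim that for all $k\ge1$, all $F$ and all $z\in E_L$
\begin{equation}\label{Eq_Taylor}
\int_B|F(xz)-T_x^kF(z)|\,dx\le C_{k,L}\|X^kF\|_{L^1(BE_L)}.
\end{equation}
For $L=0$ the left-hand side vanishes. For $L\ge1$ write $z=z'\exp Y$, with $z'\in E_{L-1}$ and $Y$ a multiple of some $X_i$ by a number in $[-1,1]$. Since $D_tz=(D_tz')\exp(tY)$, Taylor's formula along $Y$ gives
$$F(xD_tz)=\sum_{j<k}\frac{t^j}{j!}(Y^jF)(xD_tz')+\int_0^t\frac{(t-\tau)^{k-1}}{(k-1)!}(Y^kF)\big(x(D_tz')\exp(\tau Y)\big)\,d\tau.$$
The integral is $O(t^k)$. Subtracting from both sides their Taylor polynomials of order $k-1$ in $t$ and setting $t=1$, we see that $F(xz)-T^k_xF(z)$ equals
$$\sum_{j<k}\frac1{j!}\Big[(Y^jF)(xz')-T_x^{k-j}(Y^jF)(z')\Big]+\int_0^1\frac{(1-\tau)^{k-1}}{(k-1)!}(Y^kF)(xz'\exp(\tau Y))\,d\tau.$$
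Integrate the absolute value over $x\in B$. The brackets are bounded by induction on $L$, and the last term by the right invariance of $\mu$. This proves (\ref{Eq_Taylor}).

Now fix $L$ with $B_K\subset E_L$ and $R\ge K$ with $BE_L\subset B_R$, and set
$$P(y)=\frac1{\mu(B)}\int_BT^k_xF(x^{-1}y)\,dx.$$
Then $P\in\cP_{k-1}$. For $x,y\in B$ we have $z=x^{-1}y\in B_K$, whence
$$\|F-P\|_{L^1(B)}\le\frac1{\mu(B)}\int_{B_K}\int_B|F(xz)-T_x^kF(z)|\,dx\,dz\le C\|X^kF\|_{L^1(B_R)}.\qedhere$$
\end{proof}

We pass to uniform approximation by Campanato's summation over dyadic scales \cite{Campanato64}. The result is the theorem of \cite{LW00} with an enlarged ball on the right.

\begin{prop}\label{Prop_Morrey}
Let $A=KR$. For all $F\in C^\infty(\G;\R^l)$, $a\in\G$ and $r>0$ there is $P\in\cP_{k-1}$ such that
$$\sup_{aB_r}|F-P|\le Cr^\alpha\|X^kF\|_{L^p(aB_{Ar})}.$$
Moreover, $|F(a)|\le Cr^{-Q}\|F\|_{L^1(aB_r)}+Cr^\alpha\|X^kF\|_{L^p(aB_{Ar})}$.
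\end{prop}

\begin{proof}
Apply Lemma \ref{Lemma_Poincare} and H\"older's inequality to $z\mapsto F(yD_rz)$. For all $y$ and $r$ we obtain $P_{y,r}\in\cP_{k-1}$ with
\begin{equation}\label{Eq_Mean}
r^{-Q}\|F-P_{y,r}\|_{L^1(yB_r)}\le Cr^\alpha\|X^kF\|_{L^p(yB_{Rr})}.
\end{equation}
Let $\kappa$ be the real polynomial in $\cP_{k-1}$ which satisfies $\int_B\kappa P=P(0)$ for all $P\in\cP_{k-1}$, and put
$$M_rF(y)=\int_B\kappa(z)F(yD_rz)\,dz.$$
The operator $M_r$ fixes $\cP_{k-1}$, it satisfies $|M_rF(y)|\le Cr^{-Q}\|F\|_{L^1(yB_r)}$, and $M_rF(y)\to F(y)$ as $r\to0$. Hence (\ref{Eq_Mean}) gives
$$|M_rF(y)-M_{r/2}F(y)|=|(M_r-M_{r/2})(F-P_{y,r})(y)|\le Cr^\alpha\|X^kF\|_{L^p(yB_{Rr})}.$$
As $\alpha>0$, we may sum over the radii $r,\frac r2,\frac r4,\ldots$ and get
\begin{equation}\label{Eq_Dyadic}
|F(y)-M_rF(y)|\le Cr^\alpha\|X^kF\|_{L^p(yB_{Rr})}.
\end{equation}
This implies the second assertion. For the first, take $P=P_{a,Kr}$. If $y\in aB_r$, then $yB_r\subset aB_{Kr}$ and $yB_{Rr}\subset aB_{Ar}$. So (\ref{Eq_Dyadic}) and (\ref{Eq_Mean}) bound the two terms in
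$$F(y)-P(y)=\big(F(y)-M_rF(y)\big)+M_r(F-P)(y).\qedhere$$
\end{proof}

Lifting from $N$ to $\G$, and taking $r=r_0$ in the second assertion, we obtain the following.

\begin{cor}\label{Cor_Morrey}
There are constants $C_0,C_1$ such that every $F\in C^\infty(N;\R^l)$ satisfies $\max|F|\le C_0\|F\|_{W^{k,p}_X}$, and on every ball $aB_r\subset N$ there is $P\in\cP_{k-1}$ with $\sup_{aB_r}|F-P|\le C_1r^\alpha\|X^kF\|_{L^p(aB_{Ar})}$.
\end{cor}

\subsection{Gluing polynomials into a Morse function}
We use B\'ezout's inequality in the following form \cite[Section 11.5]{BCR98}: $n$ real polynomials of degree at most $D$ on $\R^n$ have at most $D^n$ common zeros at which their Jacobian is invertible.

\begin{prop}\label{Prop_Gluing}
Let $U_1,\ldots,U_q$ be balls which cover $N$, each meeting at most $J$ of them. Let $F:N\to\R^l$ be continuous and suppose that $\sup_{U_i}|F-P_i|<\varepsilon$ for some $P_i\in\cP_{k-1}$ on $U_i$. Then there is a smooth Morse function $h$ on $N$ with $\max\big|h-|F|\big|<\varepsilon$ which has at most $2^J(2D)^nq$ critical points, where $D=(2k+6)s$.
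\end{prop}

\begin{proof}
On $U_i=a_iB_{r_i}$ define $\phi_i(a_iz)=(1-|D_{1/r_i}z|^2)^3$, a positive polynomial of degree at most $6s$. Extended by zero, $\phi_i$ is of class $C^2$ on $N$, and its $2$-jet vanishes at every point outside $U_i$. Let $\cV\subset C^2(N)$ be the finite-dimensional space of functions
$$u=\frac{\sum_i\phi_iS_i}{\sum_i\phi_i},\qquad S_i\in\cP_{2ks}\text{ a real polynomial on }U_i.$$

\emph{Each $u\in\cV$ has at most $2^J(2D)^nq$ non-degenerate critical points.} The set $I(x)=\{i\mid x\in U_i\}$ takes at most $2^Jq$ values as $x$ runs over $N$. Fix one value $I$ and use the coordinates of one of the balls $U_i$, $i\in I$. On $\bigcap_{i\in I}U_i$ the sums $\Psi=\sum_{i\in I}\phi_iS_i$ and $\Phi=\sum_{i\in I}\phi_i>0$ are polynomials of degree at most $D$, by Section \ref{Section_Stratified}. At a point with $I(x)=I$, the functions $u$ and $\Psi/\Phi$ have the same $2$-jet. If such a point is a non-degenerate critical point of $u$, it is therefore a zero of
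$$\Phi\nabla\Psi-\Psi\nabla\Phi=\Phi^2\,\nabla(\Psi/\Phi)$$
with invertible Jacobian. There are at most $(2D)^n$ of these.

\emph{Morse functions are dense in $\cV$.} Given $x\in U_i$, let $S_i$ be an affine function of the coordinates which vanishes at $x$, and let the other $S_j$ be zero. Then $du(x)$ is a positive multiple of $dS_i(x)$, so $u\mapsto du(x)$ maps $\cV$ onto $T_x^*N$. Consequently $Z=\{(x,u)\mid du(x)=0\}$ is a $C^1$-submanifold of $N\times\cV$ of dimension $\dim\cV$. The regular values of the projection $Z\to\cV$ are exactly the Morse functions in $\cV$. They are dense by Sard's theorem, which holds for $C^1$ maps in equal dimensions.

\emph{Construction of $h$.} Let $u_0\in\cV$ correspond to $S_i=|P_i|^2$. At each $x$ the value $\sqrt{u_0(x)}$ lies between the smallest and the largest of the numbers $|P_i(x)|$, $i\in I(x)$. Hence $\max\big|\sqrt{u_0}-|F|\big|<\varepsilon$. Since $\cV$ contains the constants, we can add a small positive constant to $u_0$ and then perturb it to a Morse function $u\in\cV$, $u>0$, without losing this inequality. The function $\sqrt u$ is Morse and has the same critical points as $u$. Finally, let $h$ be a smooth function so $C^2$-close to $\sqrt u$ that the inequality persists and that, by the implicit function theorem, $h$ is Morse with the same number of critical points.
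\end{proof}

\section{Proof of Theorem \ref{Thm_Sobolev}}\label{Section_Proof}

Write $\|F\|=\|F\|_{W^{k,p}_X}$. If $\delta\ge\max|F|$, only the $b_d(N)$ infinite bars are longer than $\delta$, and we are done. So let $\delta<\max|F|\le C_0\|F\|$. Put
$$r=c\left(\frac\delta{\|F\|}\right)^{\frac1\alpha},$$
with a constant $c>0$ so small that $c\,C_0^{1/\alpha}\le r_0$ and $C_1c^\alpha<\frac12$. Then $r\le r_0$, and by Corollary \ref{Cor_Morrey} on every ball of radius $r$ there is $P\in\cP_{k-1}$ with $\sup|F-P|<\frac\delta2$.

Choose a maximal family of disjoint balls $W_i=a_iB_{r/K}$, $1\le i\le q$. Comparing volumes gives $q\le Cr^{-Q}$. For any $x\in N$ the ball $xB_{r/K}$ meets some $W_i$, so the balls $U_i=a_iB_r$ cover $N$. If $U_j$ meets $U_i$, then $W_j\subset a_iB_{K^2r}$, so by volume again each $U_i$ meets at most $K^{3Q}$ of the $U_j$.

Proposition \ref{Prop_Gluing} now yields a Morse function $h$ with $\max\big|h-|F|\big|<\frac\delta2$ and at most $Cr^{-Q}$ critical points. Lemma \ref{Lemma_Bars}, applied to $\pm|F|$ and $\pm h$, gives
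\begin{equation}\label{Eq_Main}
\cN_{d,\delta}(\pm|F|)\le C\left(\frac{\|F\|}{\delta}\right)^{\frac Q\alpha}\qquad\text{for }\delta<\max|F|.
\end{equation}
Since $\frac Q\alpha=\frac{Qp}{kp-Q}$, the theorem is proven.\qed

\section{Proof of Theorems \ref{Thm_Courant} and \ref{Thm_Bezout}}\label{Section_Spectral}

We need a Bernstein inequality. It is a known consequence of maximal subelliptic estimates, but on a nilmanifold qualitative hypoellipticity is enough. The proof uses the familiar device of adding a variable, as in \cite{JL99}.

\begin{lem}\label{Lemma_Bernstein}
Every $f\in\mathcal F_\lambda$ satisfies $\|f\|_{W^{k,2}_X}\le C(\lambda+1)^{\frac k2}\|f\|_{L^2}$.
\end{lem}

\begin{proof}
Let $\Omega=B\times(-1,1)$. The distributional solutions of $(\partial_\tau^2+\sum_iX_i^2)w=0$ in $L^2(\Omega)$ form a closed subspace. The fields $\partial_\tau,X_1,\ldots,X_m$ and their brackets span every tangent space, so these solutions are smooth by H\"ormander's theorem \cite{Hormander67}. By the closed graph theorem they satisfy $|X^jw|(0,0)\le C\|w\|_{L^2(\Omega)}$ for $j\le k$.

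Write $f=\sum_ic_i\psi_i$, where the $\psi_i$ are orthonormal and $\mathcal L\psi_i=\lambda_i\psi_i$ with $0\le\lambda_i\le\lambda$. Let $r=(\lambda+1)^{-1/2}$. For each $x\in N$ the function
$$w_x(z,\tau)=\sum_ic_i\,e^{r\sqrt{\lambda_i}\,\tau}\,\psi_i(xD_rz)$$
is a solution, and hence $r^{2j}|X^jf|^2(x)\le C\|w_x\|^2_{L^2(\Omega)}$. Integrate in $x$. By the invariance of $\nu$ and orthonormality, $\int_Nw_x(z,\tau)^2\,d\nu(x)\le e^2\|f\|_{L^2}^2$ for every $(z,\tau)\in\Omega$. Thus $\|X^jf\|_{L^2}\le Cr^{-j}\|f\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm_Courant} and \ref{Thm_Bezout}]
The number $z_{d,\delta}(F)$ counts the bars of $|F|$ which contain $[0,\delta]$, so it is at most $\cN_{d,\delta}(|F|)$. The number $m_{d,\delta}(F)$ vanishes unless $\delta<\max|F|$. The map which defines it factors through
$$\check H_d(\{-|F|\le-\delta\})\to\check H_d(\{-|F|\le-\tfrac\delta2\}),$$
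so it is at most $\cN_{d,\delta/2}(-|F|)$. For $p=2$ we have $\frac Q\alpha=2\varepsilon_k$, and Theorem \ref{Thm_Sobolev} and (\ref{Eq_Main}) give
\begin{equation}\label{Eq_Counts}
z_{d,\delta}(F)\le C\left(\frac{\|F\|_{W^{k,2}_X}}\delta\right)^{2\varepsilon_k}+b_d(N),\qquad m_{d,\delta}(F)\le C\left(\frac{\|F\|_{W^{k,2}_X}}\delta\right)^{2\varepsilon_k}.
\end{equation}
Apply Lemma \ref{Lemma_Bernstein} to the components of $F$ and note that $k\varepsilon_k=\frac Q2(1+\varepsilon_k)$.
\end{proof}

\begin{rem}
The bounds (\ref{Eq_Counts}) hold for every smooth $F$. A maximally hypoelliptic operator $\mathcal D$ of order $k$ satisfies $\|F\|_{W^{k,2}_X}\le C_{\mathcal D}(\|\mathcal DF\|_{L^2}+\|F\|_{L^2})$ by definition, so \cite[Corollary 1.10]{SRS26} follows as well, in all degrees.
\end{rem}

\section{Proof of Theorem \ref{Thm_Conjectured}}\label{Section_Variable}

Only the cover in Section \ref{Section_Proof} has to be changed. We use the stopping criterion of \cite{BPPPSS22}, replacing dyadic cubes by a slowly varying radius in the manner of \cite{Shen95}.

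We may assume that $\|F\|_{W^{k,p}_X}=1$ and $\delta<\max|F|\le C_0$. Put $r=r_0(\delta/C_0)^{1/k}$ and
$$\mathcal E(a,t)=C_1t^\alpha\|X^kF\|_{L^p(aB_{At})},\qquad a\in N,\quad 0<t\le r.$$
This is continuous and non-decreasing in $t$, and at most $C_1t^\alpha$. Let $\rho(a)$ be the largest $t\le r$ with $\mathcal E(a,t)\le\frac\delta4$. The function $\rho$ has a positive lower bound, and
\begin{equation}\label{Eq_Slow}
xB_{\rho(x)}\cap yB_{\rho(y)}\neq\emptyset\quad\Longrightarrow\quad\rho(y)\ge\rho(x)/K.
\end{equation}
Indeed, we may suppose that $\rho(y)\le\rho(x)$, so that $y\in xB_{K\rho(x)}$. As $A\ge K^2$, it follows that $yB_{A\rho(x)/K}\subset xB_{A\rho(x)}$, and so $\mathcal E(y,\rho(x)/K)\le\frac\delta4$.

Choose a maximal family of disjoint balls $W_i=a_iB_{\rho_i/K^2}$, $1\le i\le q$, where $\rho_i=\rho(a_i)$, and let $U_i=a_iB_{\rho_i}$. For any $x$ the ball $xB_{\rho(x)/K^2}$ meets some $W_i$. Then $\rho(x)\le K\rho_i$ by (\ref{Eq_Slow}), and hence $x\in U_i$. If $U_j$ meets $U_i$, then $\rho_i/K\le\rho_j\le K\rho_i$ and $W_j\subset a_iB_{K^3\rho_i}$, so there are at most $K^{6Q}$ such $j$. By Corollary \ref{Cor_Morrey}, $F$ is within $\frac\delta4$ of an element of $\cP_{k-1}$ on each $U_i$. Proposition \ref{Prop_Gluing} and Lemma \ref{Lemma_Bars} therefore give $\cN_{d,\delta}(\pm|F|)\le Cq$.

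It remains to bound $q$. By volume, at most $Cr^{-Q}$ indices have $\rho_i=r$. For $t=r,\frac r2,\frac r4,\ldots$ consider the $q_t$ indices with $\frac t2\le\rho_i<t$. Each of them satisfies $\mathcal E(a_i,t)>\frac\delta4$. A point $x$ lies in at most $C$ of the corresponding sets $a_iB_{At}$, because $x\in a_iB_{At}$ forces $W_i\subset xB_{KAt}$. Summing $\mathcal E(a_i,t)^p$ over these indices gives $q_t\delta^p\le Ct^{\alpha p}$. Since $\alpha p=kp-Q>0$ and $r^k$ is a constant multiple of $\delta$,
$$q\le Cr^{-Q}+C\delta^{-p}r^{kp-Q}\le C\delta^{-\frac Qk}.$$
Thus (\ref{Eq_Main}) holds with the exponent $\frac Qk$. The spectral bounds follow from it exactly as in Section \ref{Section_Spectral}.\qed

\end{document}
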